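\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theoremin}{Theorem}
\newtheorem{remarkin}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\rr}{\tilde r}
\newcommand{\av}[1]{\left[#1\right]}

\title{On the minimal blowup rate of Ricci curvature under the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a finite singular time $T$ of the Ricci flow, in any dimension, we prove that
$\limsup (T-t)\sup|Ric|\ge 1/64$ and $\limsup (T-t)\sqrt{\sup|Rm|\sup|R|}\ge 1/200$.
The constants known before depend on the dimension. We then construct singular flows on $S^8$ which show that spheres and cylinders do not give the best constant, and that the first $\limsup$ cannot be replaced by an infimum over all times, even under uniform non-collapsing.
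\end{abstract}

\section{Introduction}

Consider a complete solution $\{(X^m,g(t)),\,0\le t<T<\infty\}$ of the Ricci flow $\partial_tg=-2Ric$. We call it a \emph{singular flow} if its curvature is bounded on $X\times[0,t]$ for each $t<T$, but not on $X\times[0,T)$. As in \cite{W}, put
\[
O(t)=\sup_X|R|,\qquad P(t)=\sup_X|Ric|,\qquad Q(t)=\sup_X|Rm|,
\]
where $|\cdot|$ is the usual tensor norm. Let $P_{op}(t)$ be the supremum of the operator norm of $Ric$.

The maximum principle gives
\begin{equation}\label{Qgap}
(T-t)Q(t)\ge\tfrac18\qquad\text{for all }t .
\end{equation}
\v Se\v sum \cite{Se} showed that $P$ is unbounded when $X$ is closed. B.~Wang \cite{W} then proved that $\limsup(T-t)P$ and $\limsup(T-t)\sqrt{OQ}$ are bounded below by positive constants depending on $m$ and on the non-collapsing constant $\kappa$. Chen and Wang \cite{CW} removed the dependence on $\kappa$ by a compactness argument. Kotschwar, Munteanu and J.~Wang \cite{KMW} obtained a dimensional gap for $P$ by integral estimates, and Buzano and Di Matteo \cite{BD} gave a local version. In high dimensions the scalar curvature alone need not blow up \cite{OA}.

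The constant in (\ref{Qgap}) does not depend on $m$. Our first result is that the same is true for both of Wang's gaps.

\begin{theoremin}\label{T1}
Every singular flow, of any dimension, satisfies
\[
\limsup_{t\to T}(T-t)P(t)\ge\frac1{64},\qquad
\limsup_{t\to T}(T-t)\sqrt{O(t)Q(t)}\ge\frac1{200}.
\]
\end{theoremin}

On the product of a round $S^2$ with a flat torus the two quantities equal $1/\sqrt2$ and $1$. So Theorem~\ref{T1} is optimal up to an absolute factor in every dimension. It follows from a dimension-free form of Theorems 2 and 4 of \cite{W}.

\begin{theoremin}\label{T2}
Along a singular flow, $Q(t)=o((T-t)^{-\lambda})$ whenever
\[
\lambda>\min\Big\{64\limsup_{t\to T}(T-t)P,\ \ 200\limsup_{t\to T}(T-t)\sqrt{OQ}\Big\}.
\]
\end{theoremin}

For solitons of bounded curvature we also remove the dimension from the gap theorems of \cite{MW,W,CW}.

\begin{theoremin}\label{T3}
A complete non-flat soliton $Ric+\nabla^2f=g/2$ with bounded curvature satisfies $\sup|Ric|\ge1/64$ and $\sqrt{\sup|Rm|\sup|R|}\ge1/200$.
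\end{theoremin}

What is the best constant? Shrinking spheres and cylinders suggest $1/\sqrt2$ for $P$ and $1/2$ for $P_{op}$. A short argument confirms the second value for singularities that bring two points together.

\begin{theoremin}\label{T4}
Suppose a singular flow has two distinct points with $\liminf_{t\to T}d_{g(t)}(x,y)=0$. Then $\limsup_{t\to T}(T-t)P_{op}(t)\ge1/2$. Equality holds on the round sphere.
\end{theoremin}

In general, both guesses are false. So is the analogue of (\ref{Qgap}) for $P$, even with a constant depending on $m$ and $\kappa$.

\begin{theoremin}\label{T5}
There is $\kappa>0$ such that, for every $\epsilon>0$, some $\kappa$-non-collapsed singular flow on $S^8$ has the following properties.
\begin{itemize}
\item[(a)] $\limsup_{t\to T}(T-t)P(t)<2/5$ and $\limsup_{t\to T}(T-t)P_{op}(t)<1/5$.
\item[(b)] $T\,P(0)<\epsilon$.
\item[(c)] $Q(t)$ is comparable to $(T-t)^{-3/2}$.
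\end{itemize}
\end{theoremin}

Taking products with flat tori, we see that the best constant in the first inequality of Theorem~\ref{T1} lies in $[1/64,\,2/5)$ for every $m\ge8$.

\begin{remarkin}
We do not determine the exact value of this constant, nor whether $P_{op}$ has a dimension-free gap. Part (b) does not decide whether $\liminf_{t\to T}(T-t)P$ is always positive.
\end{remarkin}

\begin{remarkin}
As in \cite{KMW}, we use the fact that the time derivative of $Rm$ is given by second derivatives of $Ric$. We replace iteration and compactness by averages against conjugate heat kernel measures, a device familiar from \cite{HN}. The flows of Theorem~\ref{T5} arise from the matching mechanism used by Vel\'azquez \cite{V} for mean curvature flow and by Stolarski \cite{St} for Ricci flow. Here the bubble is diffeomorphic to $\R^8$, and we compute the Ricci tensor of the flow to leading order.
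\end{remarkin}

Section 2 collects evolution inequalities with absolute constants. Section 3 contains the main curvature estimate, and Section 4 the construction on $S^8$. The five theorems are proved in Section 5.

\section{Preliminaries}

We compute in orthonormal frames, with $R_{ik}=R_{ijkj}$. A flow is $\kappa$-non-collapsed if every ball $B(x,r)$ in a time slice on which $|Rm|\le r^{-2}$ has volume at least $\kappa r^m$. Let $D_t$ be the time derivative in an Uhlenbeck frame, and let $\Box=D_t-\Delta$.

For an algebraic curvature tensor $A$ and a tensor $S$, let $A^{ab}S$ be the result of applying the map $S_{ij}\mapsto A_{ipjq}S_{pq}$ in the slots $a,b$. Put $A\cdot S=\sum_{a<b}A^{ab}S$. The standard evolution equations (see \cite{CLN}) read
\[
\Box Rm=Rm\cdot Rm,\qquad \Box Ric=2Rm\cdot Ric,\qquad \Box R=2|Ric|^2 .
\]
Define
\[
B_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik},\qquad Y=D_tRm .
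\]
The variation formula for the curvature is
\begin{equation}\label{Yformula}
Y_{ijkl}=\nabla_iB_{klj}-\nabla_jB_{kli}+R_{ip}R_{pjkl}+R_{jp}R_{ipkl}.
\end{equation}
Let the skew matrix $B_k=(B_{ijk})_{i,j}$ act on tensors as a derivation, and let $0$ denote the slot of the covariant derivative. Then
\begin{align*}
D_t\nabla_kS&=\nabla_kD_tS+R_{kp}\nabla_pS+B_kS,\\
\Delta\nabla_kS&=\nabla_k\Delta S+R_{kp}\nabla_pS+B_kS-2\sum_a(Rm^{0a}\nabla S)_k .
\end{align*}
Since $\nabla_kB_{ijk}=0$ and $B_{kpk}=-\nabla_kR_{kp}$, it follows that
\begin{equation}\label{comm}
\Box\nabla S=\nabla\Box S+2\sum_aRm^{0a}\nabla S,\qquad
[D_t,\Delta]=2R_{kl}\nabla_k\nabla_l+2B_k\nabla_k .
\end{equation}

\begin{lemma}\label{alg}
Let $c=1+2\sqrt2<3.83$ and $c'=2+8\sqrt2<13.32$. Wherever $|Rm|\le1$,
\begin{gather*}
|\Box Rm|\le c|Rm|^2,\qquad |\Box\nabla Rm|\le c'|\nabla Rm|,\qquad |\Box Ric|\le\sqrt2|Ric|,\\
|B|^2\le3|\nabla Ric|^2,\qquad |\Box B|\le c|B|+2|\nabla Rm||Ric|,\\
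|Y|\le2|\nabla B|+2|Ric|,\qquad
|\Box Y|\le2c|Y|+2|Ric||\nabla^2Rm|+4\sqrt2|B||\nabla Rm| .
\end{gather*}
\end{lemma}

\begin{proof}
The map $S_{ij}\mapsto A_{ipjq}S_{pq}$ is self-adjoint and preserves symmetry and skew-symmetry. On skew tensors it equals $\frac12A_{ijpq}S_{pq}$, so its norm there is at most $|A|/2$. For symmetric $S$,
\[
|A_{ipjq}S_{ij}S_{pq}|=\tfrac12|A_{ipjq}(S_{ij}S_{pq}-S_{iq}S_{pj})|
\le\tfrac12|A|\sqrt{2|S|^4-2\operatorname{tr}S^4}.
\]
Hence its norm on all $2$-tensors is at most $|A|/\sqrt2$. Counting pairs of slots gives $|A\cdot S|\le c|A||S|$ for curvature tensors $S$, and $|2A\cdot B|\le c|A||B|$. The first line follows from this and (\ref{comm}), since $c'=2c+8/\sqrt2$.

Next, $3|\nabla Ric|^2-|B|^2=\frac13|\nabla_iR_{jk}+\nabla_jR_{ki}+\nabla_kR_{ij}|^2$. By (\ref{comm}) and the second Bianchi identity,
\[
\Box B_{ijk}=2(Rm\cdot B)_{ijk}-2\nabla_pR_{ijkq}R_{pq}.
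\]
This gives the second line. The bound on $|Y|$ follows from (\ref{Yformula}). Applying $D_t$ to $Y=\Delta Rm+Rm\cdot Rm$ gives
\[
\Box Y=Y\cdot Rm+Rm\cdot Y+2R_{kl}\nabla_k\nabla_lRm+2B_k\nabla_kRm .
\]
The skew matrix $B_k$ has operator norm at most $|B_k|/\sqrt2$ and acts on four slots. The last inequality follows.
\end{proof}

By the maximum principle, a singular flow therefore satisfies
\begin{equation}\label{doubling}
Q(s)^{-1}\le Q(t)^{-1}+c(t-s)\quad(s\le t),\qquad Q(t)\ge\frac1{c(T-t)} .
\end{equation}

\begin{definition}
Fix $L\ge1$ and a point $(x,t)$ of a complete flow with bounded curvature. Let $\nu_s$, $s<t$, be the conjugate heat kernel probability measures based at $(x,t)$. For a function $f$ and a tensor $S$, put
\[
\av f=8\int_0^Le^{-8\sigma}\int_Xf(\cdot,t-\sigma)\,d\nu_{t-\sigma}\,d\sigma,\qquad
\|S\|=\av{|S|^2}^{1/2}.
\]
\end{definition}

This average has total mass less than one. If $f$ and its derivatives are bounded, then $\frac d{ds}\int f\,d\nu_s=\int\Box f\,d\nu_s$. Integration by parts in $\sigma$ gives
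\begin{equation}\label{average}
\av{\Box f}=8\Big(f(x,t)-\av f-e^{-8L}\int_Xf\,d\nu_{t-L}\Big).
\end{equation}

\section{Curvature estimates with absolute constants}

\subsection{Estimate the speed of Riemannian curvature by an average of Ricci curvature}

\begin{theorem}\label{main}
Suppose $L\ge1$ and $\{(X^m,g(t)),\,-3L\le t\le0\}$ is a complete Ricci flow with $|Rm|\le1$. Then for every $x\in X$, with the average based at $(x,0)$,
\[
|D_tRm|(x,0)\le63.5\,\|Ric\|+C(m)\Big(e^{-2L}+\sqrt{1-|Rm|^2(x,0)}\Big).
\]
\end{theorem}

\begin{proof}
By Shi's estimates \cite{Shi}, each tensor used below is bounded by $C(m)$ on $X\times[-2L,0]$. In this section $\OO$ denotes a bound with a dimensional constant. Apply (\ref{average}) to $|S|^2$, and to $\sqrt{|S|^2+\eta}$ with $\eta\to0$. For any base point $(y,t)$ with $t\ge-L$ we get
\begin{align}
4|S|^2(y,t)+\|\nabla S\|^2&\le4\|S\|^2+\|S\|\,\|\Box S\|+\OO(e^{-8L}),\label{energy}\\
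|S|(y,t)&\le\|S\|+\tfrac18\av{|\Box S|}+\OO(e^{-8L}).\label{mean}
\end{align}

Taking $S=Rm$ and $S=\nabla Rm$ in (\ref{energy}) gives
\begin{align*}
\|\nabla Rm\|^2&\le c+4\big(1-|Rm|^2(y,t)\big)+\OO(e^{-8L}),\\
4|\nabla Rm|^2(y,t)+\|\nabla^2Rm\|^2&\le(4+c')\|\nabla Rm\|^2+\OO(e^{-8L}).
\end{align*}
Since $(4+c)(4+c')<144$, we have $|\nabla Rm|\le6+\OO(e^{-4L})$ on $X\times[-L,0]$.

From now on the base point is $(x,0)$. Put $\varepsilon=e^{-2L}+\sqrt{1-|Rm|^2(x,0)}$ and $p=\|Ric\|$. The same two inequalities give
\[
\|\nabla Rm\|\le1.96+\OO(\varepsilon),\qquad\|\nabla^2Rm\|\le8.15+\OO(\varepsilon).
\]
Taking $S=Ric$ and then $S=B$ in (\ref{energy}), we find
\begin{align*}
\|B\|^2&\le3(4+\sqrt2)p^2+\OO(e^{-8L})\le16.25\,p^2+\OO(e^{-8L}),\\
\|\nabla B\|^2&\le(7.83\cdot16.25+12\cdot4.04)\,p^2+\OO(e^{-4L})\le(13.26\,p)^2+\OO(e^{-4L}).
\end{align*}
Hence $\|Y\|\le28.52\,p+\OO(\varepsilon)$. Finally, (\ref{mean}) and Lemma~\ref{alg} give
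\begin{align*}
|Y|(x,0)&\le\Big(1+\frac c4\Big)\|Y\|+\frac p4\|\nabla^2Rm\|+\frac1{\sqrt2}\|B\|\,\|\nabla Rm\|+\OO(\varepsilon)\\
&\le(55.83+2.04+5.60)\,p+\OO(\varepsilon).\qedhere
\end{align*}
\end{proof}

\subsection{Estimate the growth of Riemannian curvature}

\begin{corollary}\label{growth}
Consider a singular flow, and let $K>0$.
\begin{itemize}
\item[(i)] If $(T-t)P\le K$ on $[t_0,T)$, then $(T-t)^{64K}Q$ is bounded.
\item[(ii)] If $(T-t)\sqrt{OQ}\le K$ on $[t_0,T)$, then $(T-t)^{200K}Q$ is bounded.
\end{itemize}
\end{corollary}

\begin{proof}
The function $\bar Q(t)=\sup_{[0,t]}Q$ is locally Lipschitz on $(0,T)$. Let $t$ be a time near $T$ at which $\bar Q'(t)$ exists and is positive. Then $\bar Q(t)=Q(t)$. Choose $x_i$ with $|Rm|(x_i,t)\to Q(t)$. Since $\partial_t^2|Rm|^2$ is bounded near time $t$, backward difference quotients give
\[
\bar Q'(t)\le\limsup_i|Y|(x_i,t).
\]

Rescale by $Q(t)$ and move $t$ to $0$. Theorem~\ref{main} applies with $L=(t-t_0)Q(t)/3$. Write $\hat\tau=(T-t)Q(t)$. In case (i), the rescaled flow satisfies $\|Ric\|\le K/\hat\tau$.

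In case (ii), by (\ref{doubling}), it satisfies $|R|\le K^2\hat\tau^{-2}(1+c\sigma)$ at time $-\sigma$. Apply (\ref{average}) to $R$:
\[
\|Ric\|^2=4\big(R(x_i,0)-\av R\big)+\OO(e^{-8L})\le\Big(8+\frac c2\Big)\frac{K^2}{\hat\tau^2}+\OO(e^{-8L}).
\]
Note that $63.5\sqrt{8+c/2}<200$. With $A=64$ in case (i) and $A=200$ in case (ii), scaling back yields
\[
(\log\bar Q)'\le\frac{AK}{T-t}+C(m)\,\bar Q\,e^{-2(t-t_0)\bar Q/3}
\]
for almost every $t$ near $T$. The last term is bounded, so integration finishes the proof.
\end{proof}

\section{Ricci flows with slow blowup of Ricci curvature}

The group $Sp(2)\times Sp(1)$ acts on $\R^8=\mathbb H^2$ and on $S^8=\R^8\cup\{\infty\}$. All metrics and symmetric $2$-tensors in this section are invariant. Split the unit round metric of $S^7$ as $g_V+g_H$ along the Hopf fibration $S^7\to S^4$. Away from the fixed points, a metric has the form
\[
g=dl^2+a^2g_V+b^2g_H .
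\]
A symmetric tensor $k$ has eigenvalues $(k_0,k_1,k_2)$, of multiplicities $1,3,4$, on the radial, vertical and horizontal spaces.

Let $\nabla^T$ denote covariant differentiation in directions tangent to the orbits, and put
\[
\KK_g(k)=2\langle Rm\cdot k,k\rangle-|\nabla^Tk|^2 .
\]
Since $|k|$ is constant on orbits, Kato's inequality improves to
\begin{equation}\label{kato}
\langle\Delta k+2Rm\cdot k,\,k\rangle\le|k|\,\Delta|k|+\KK_g(k)\qquad\text{where }k\ne0 .
\end{equation}
We write $\Delta_L$ for the Lichnerowicz Laplacian. It equals $\Delta+2Rm\,\cdot$ on a Ricci-flat space.

\subsection{The bubble}

Let $g_C=dr^2+r^2(\frac9{25}g_V+\frac95g_H)$ be the Ricci-flat cone over Jensen's squashed sphere \cite{J}. The metric in the next lemma belongs to the class studied by Chi \cite{Chi}, and we claim no novelty for its existence. We derive it because we need the bounds. The expansions may be differentiated any number of times by $r\nabla$.

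\begin{lemma}\label{bubble}
There is a smooth Ricci-flat metric $g_B$ on $\R^8$, uniformly equivalent to the Euclidean metric, with the following properties. Here $r$ is the Euclidean radius.
\begin{itemize}
\item[(i)] As $r\to\infty$, $g_B=g_C+r^{-8/3}E+\OO(r^{-10/3})$. The eigenvalues of $E$ with respect to $g_C$ are a nonzero constant multiple of $(0,4,-3)$.
\item[(ii)] There is a smooth tensor $h$ with $\Delta_Lh=0$ and $h=\frac23r^{-8/3}E+\OO(r^{-10/3})$. It satisfies $|h|\le0.26$ and $|h|_{op}\le0.12$.
\item[(iii)] There are $c_0>0$ and a smooth positive radial function $\varphi$, equal to $r^{-3}$ for large $r$, such that for all invariant $k$
\[
\KK_{g_B}(k)\le\Big(-\frac{\Delta\varphi}{\varphi}-\frac{c_0}{1+r^2}\Big)|k|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let a prime denote $d/dl$. Define $x,z,\mu,s$ by
\[
x=\frac{a^2}{b^2},\qquad\alpha=\frac{a'}a=\mu(1-4z),\qquad\beta=\frac{b'}b=\mu(1+3z),\qquad ds=\mu\,dl .
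\]
The Ricci-flat equations are
\begin{equation}\label{RF}
\alpha'+7\mu\alpha=\frac{2+4x^2}{a^2},\qquad\beta'+7\mu\beta=\frac{12x-6x^2}{a^2},\qquad\mu'=-\mu^2(1+12z^2).
\end{equation}
Put $D=1+8x-2x^2$ and $F(x)=(1-x)(5x-1)/(3D)$. With a dot for $d/ds$, they reduce to
\begin{equation}\label{plane}
\dot x=-14xz,\qquad\dot z=6(1-2z^2)(F-z).
\end{equation}
The metric is recovered from $a^3b^4=e^{7s}$ and $7\mu^2a^2(1-2z^2)=D$.

(i) The equilibrium $(1,0)$ has eigenvalues $2$ and $-8$. Take the branch of its unstable curve on which $z>0$. There $x$ and $z$ are analytic in $r^2$, where $r=e^s$. The tensors $r^2dr^2$, $r^4g_V$, $r^4g_H$ are polynomial on $\R^8$, so the metric is smooth at the origin. Along this branch we claim that
\begin{equation}\label{trap}
\tfrac15<x<1,\qquad0<z<2F(x),\qquad z\le\tfrac1{18}.
\end{equation}
This holds initially, since $z/F\to3/4$ as $s\to-\infty$. We have $1-18F=7(2x-1)^2/D\ge0$, so the bound $z\le1/18$ persists. Also $\dot z>0$ when $z=0<F$.

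It remains to consider the boundary $z=2F>0$. We have $xF_x=14x(1-2x)(1+x)/(3D^2)$. Both $x/D^2$ and $(1-2x)(1+x)$ decrease on $[\frac15,\frac12]$, so $xF_x\le20/189$ on $[\frac15,1]$. On this boundary, therefore,
\[
\frac d{ds}(z-2F)=F\,(56xF_x-6+12z^2)\le-\frac F{27}<0 .
\]
This proves (\ref{trap}).

Since $x$ decreases, the branch converges to $(\frac15,0)$. This is a node with the non-resonant eigenvalues $-8/3$ and $-10/3$. By Poincar\'e's linearization theorem, $x$ and $z$ are convergent power series in $r^{-8/3}$ and $r^{-10/3}$. In the fast direction $z/F\to9/4$, which (\ref{trap}) excludes. So the coefficient of $r^{-8/3}$ in $x$ is not zero.

Next, $\frac d{ds}\log(\mu r)=-12z^2=\OO(r^{-16/3})$. Multiply $r$ by a constant so that $\mu r\to1$. Since $a^3b^4r^{-7}$ is constant, (i) and the uniform equivalence follow.

(ii) Let $\psi$ be a smooth radial solution of $\Delta\psi=4$, and let $h=\frac12g_B-\nabla^2\psi$. Then $\Delta_Lh=-\nabla^2\Delta\psi=0$. Write $\mu\psi'=\frac12-q$. Then $q\to0$ as $s\to-\infty$, and
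\[
\dot q=6z^2-(8+12z^2)q .
\]
Thus $0\le q\le1/432$ and $q=\OO(r^{-16/3})$. The eigenvalues of $h$ are
\[
q\,(-7,1,1)+(\tfrac12-q)z\,(0,4,-3).
\]
Hence $|h|^2\le56q^2+21z^2<0.26^2$ and $|h|_{op}\le\frac1{432}+\frac19<0.12$. The expansion of $h$ follows from $z=-\dot x/(14x)$.

(iii) The mixed sectional curvatures are $-\alpha'-\alpha^2$, $-\beta'-\beta^2$ and $x/b^2-\alpha\beta$, and
\[
|\nabla^Tk|^2=6\alpha^2(k_0-k_1)^2+8\beta^2(k_0-k_2)^2+24\frac x{b^2}(k_1-k_2)^2 .
\]
On a Ricci-flat space, $\langle Rm\cdot k,k\rangle=-\sum_{i<j}R_{ijij}(k_{ii}-k_{jj})^2$ in an eigenframe of $k$. Therefore
\begin{equation}\label{Kform}
\KK(k)=6\alpha'(k_0-k_1)^2+8\beta'(k_0-k_2)^2+24\Big(\alpha\beta-\frac{2x}{b^2}\Big)(k_1-k_2)^2 .
\end{equation}

Put $\omega=7z-6F$. By (\ref{trap}), $-\frac13\le-6F<\omega<4z\le\frac29$. The first two right-hand sides in (\ref{RF}) equal $6\mu^2(1-2z^2)(1-4F)$ and $6\mu^2(1-2z^2)(1+3F)$. So
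\[
-\alpha'\ge\mu^2(1-4\omega)>0,\qquad-\beta'\ge\mu^2(1+3\omega)>0 .
\]
Maximizing over $k_0$ gives $\KK(k)\le\frac{12}7\mu^2V(k_1-k_2)^2$, where
\[
V=12-14z-168z^2-196(1-2z^2)\frac{x^2}D+2\omega+24\omega^2 .
\]
Now $x^2/D\le1/7$, and
\[
196\frac{x^2}D=\frac{28}9+\frac{28(13x+1)}{3(1-x)}F\ge\frac{28}9+42F .
\]
If $\omega\le0$, then $2\omega+24\omega^2\le6|\omega|\le36F$. If $\omega\ge0$, then $2\omega+24\omega^2\le30z\le14z+32F$. In both cases $V\le\frac{80}9-112z^2$. Since $(k_1-k_2)^2\le\frac7{12}|k|^2$,
\[
\KK(k)\le\Big(\frac{80}9-112z^2\Big)\mu^2|k|^2,\qquad\text{whereas}\qquad\Delta r^{-3}=-(9-36z^2)\mu^2r^{-3}.
\]
So $r^{-3}$ satisfies the required inequality away from the origin.

At the origin $V\to-16$, so $\KK\le0$ on some ball $\{r\le r_*\}$. Put $\varphi=\Phi(r^{-3})$, where $\Phi$ is smooth and concave, $\Phi'>0$, $\Phi(y)=y$ for $y\le r_*^{-3}$, and $\Phi(y)=C_1-C_2y^{-2/3}$ for large $y$. Then $\varphi$ is smooth, $\Delta\varphi<0$ on this ball, and (iii) follows.
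\end{proof}

Let $\Delta_C$ be the Lichnerowicz Laplacian of $g_C$. On the cone, (\ref{Kform}) becomes
\[
r^2\KK=-6(k_0-k_1)^2-8(k_0-k_2)^2+\tfrac{56}3(k_1-k_2)^2 .
\]
Its eigenvectors are $(0,4,-3)$, $(1,1,1)$, $(-7,1,1)$, with eigenvalues $\frac{80}9$, $0$, $-16$. On the corresponding components,
\begin{equation}\label{coneop}
\Delta_C=\partial_r^2+\frac7r\partial_r+\frac{\gamma(6-\gamma)}{r^2},\qquad\gamma=\frac83,\ 0,\ -2 .
\end{equation}
The substitution $k=r^{-\gamma}U$ turns (\ref{coneop}) into the radial Laplacian of dimension $d=8-2\gamma$.

\subsection{An approximate solution}

The function $(t+16)^{-4/3}e^{-r^2/(4(t+16))}$ solves the radial heat equation of dimension $8/3$. Some linear combination $\tilde U$ of it and its first three time derivatives satisfies
\[
\tilde U(0,t)=t^2(t+4)(t+16)^{-13/3}.
\]
This function of $t$ has a critical point at $t=-3$.

Let $\delta>0$ be small. From now on $t\in[-\tau_0,0)$, where $\tau_0=\frac72\delta^2$, and $\tau=-t$. Constants, including those implicit in $\asymp$ and $\OO$, are independent of $\delta$. Put
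\[
U(r,t)=\delta^4\tilde U(r/\delta,t/\delta^2),\qquad u(t)=U(0,t)\asymp\tau^2,\qquad\rho=u^{3/8}\asymp\tau^{3/4}.
\]
By (\ref{coneop}), $v_0=Ur^{-8/3}E$ solves $\partial_tv_0=\Delta_Cv_0$, and $\Delta_C(r^{-8/3}E)=0$. Every radial multiple of $E$ is trace-free and divergence-free on the cone.

Let $g_\rho$ and $h_\rho$ be $\rho^2$ times the pullbacks of $g_B$ and $h$ under $y\mapsto y/\rho$. Fix a cutoff function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On $S^8$ define
\begin{gather*}
\bar g=\chi(r)g_\rho+(1-\chi(r))g_{round},\\
\zeta=(1-\chi(r/\rho))\chi(2r),\qquad e=\zeta\,(U-u)r^{-8/3}E .
\end{gather*}
The approximate solution is $\bar g+e$. Norms and operators refer to $\bar g(t)$ unless we say otherwise.

Modify $r$ on $\{r\ge2\}$ to a smooth invariant function with values in $[2,3]$. We use the scales
\[
\rr=\sqrt{r^2+\rho^2},\qquad\xi=\sqrt{r^2+\tau},\qquad\ell=\min\{\rr,\delta\},\qquad\vartheta=\min\{\xi,\delta\}.
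\]
They satisfy $\ell\le\vartheta$, $\tau\le C\vartheta^2$ and $\xi^{3/2}\le C\rr$. The weight is
\[
w=\xi^{23/5}\rho^{-3}\varphi(r/\rho)\asymp\xi^{23/5}\rr^{-3}.
\]
It is bounded, and $w\le C\tau^{1/20}$ where $r\le\sqrt\tau$. Lemma~\ref{bubble}(iii) implies
\begin{equation}\label{barrier}
\KK_{\bar g}(k)\le\Big(\frac{(\partial_t-\Delta)w}w-\frac{c_0}{\rr^2}+\frac C{\xi^2}\Big)|k|^2 .
\end{equation}
Indeed, the time derivative of $w$, the terms containing derivatives of $\xi$, and all terms on $\{r\ge1\}$ contribute at most $C\xi^{-2}$.

Write $S=\OO(f)$ if $\ell^j\vartheta^{2i}|\nabla^j\partial_t^iS|\le C_jf$ for $i\le1$ and all $j$. On $\{\rho/2\le r\le1\}$, Lemma~\ref{bubble}(i) gives
\begin{equation}\label{gbar}
\bar g-g_C=\OO(\vartheta^4\rr^{-8/3}),\qquad\partial_t\bar g=u'r^{-8/3}E+\OO(\vartheta^3\rr^{-10/3}),
\end{equation}
where $u'=du/dt$. Everywhere on $S^8$,
\begin{equation}\label{ebound}
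\partial_t\bar g=\OO(\vartheta^2\rr^{-8/3}),\qquad e=\OO(\vartheta^2\ell^2\rr^{-8/3}),\qquad\partial_te=\OO(\ell^2\rr^{-8/3}).
\end{equation}
For the bounds on $e$, note that $\tilde U$ decays rapidly in $r$, and that $(U-u)/r^2$ is smooth in $(r^2,t)$ and vanishes at $(0,0)$ because $u'(0)=0$. In particular, $\partial_t\bar g=\OO(\xi^{-2})$ and $e=\OO(\vartheta)$.

At each point take the backward parabolic cylinder whose radius is a small fixed multiple of $\ell$, truncated at $t=-\tau_0$. On it, the four scales and $w$ vary by bounded factors. After rescaling by $\ell^{-2}$, the metrics $\bar g$ have uniformly bounded geometry there and are uniformly Lipschitz in time. Let $|\cdot|_j$ be the scale-invariant parabolic $C^{j,1/2}$ norm on this cylinder. Define Banach spaces of invariant tensors by the norms
\[
\|k\|_{\mathcal X}=\sup w^{-1}|k|_2,\qquad\|f\|_{\mathcal Y}=\sup w^{-1}\ell^2|f|_0 .
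\]

We shall solve the Ricci--DeTurck equation
\begin{equation}\label{deturck}
\partial_tg=-2Ric(g)+\mathcal L_Wg,\qquad W^k=g^{ij}(\Gamma_{ij}^k-\bar\Gamma_{ij}^k).
\end{equation}
For $g=\bar g+v$ the right side is $-2Ric(\bar g)+\Delta_Lv+N(v)$. Here
\[
N(v)=v*\nabla^2v+\nabla v*\nabla v+Rm*v*v,
\]
with coefficients smooth in $v$. For $v=e+k$ the equation becomes
\begin{equation}\label{fixed}
(\partial_t-\Delta_L)k=\mathcal E+N(e+k)-N(e),
\end{equation}
where $\mathcal E=-\partial_t\bar g-2Ric(\bar g)-(\partial_t-\Delta_L)e+N(e)$.

\begin{lemma}\label{error}
$\|\mathcal E\|_{\mathcal Y}\le C\delta^{1/15}$.
\end{lemma}

\begin{proof}
Put $\Theta=\vartheta^3\rr^{-10/3}+\vartheta^6\rr^{-16/3}$. Then
\begin{equation}\label{Theta}
\Theta\,\ell^2/w\le C\big(\vartheta^{-8/5}\ell^{5/3}+\vartheta^{7/5}\rr^{-1/3}\big)\le C\vartheta^{1/15}.
\end{equation}
Recall that $Ric(\bar g)=0$ for $r\le1$. If $r\le2\rho$, every term of $\mathcal E$ is $\OO(\tau^{-1})$, and $\tau^{-1}\asymp\Theta$. If $2\rho\le r\le\frac12$, then $(\partial_t-\Delta_C)e=-u'r^{-8/3}E$. This cancels the main term of $\partial_t\bar g$, so (\ref{gbar}) and (\ref{ebound}) give $\mathcal E=\OO(\Theta)$. If $r\ge\frac12$, then $\mathcal E=\OO(1)$ and $\ell^2/w\asymp\delta^2$.
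\end{proof}

\subsection{The linear equation}

\begin{lemma}\label{cone}
Let $f$ be an invariant tensor on the cone, defined for $t<0$, with $|f|\le\xi^{13/5}r^{-3}$. Then $(\partial_t-\Delta_C)k=f$ has a weak solution on $\{r>0\}$, depending linearly on $f$, with
\[
|k|\le C\xi^{8/5}(\xi/r)^{8/3}.
\]
\end{lemma}

\begin{proof}
Treat each component in (\ref{coneop}) separately. Suppose first that $f$ is supported in $\{1\le\xi\le2\}$. Let $U_0$ be the Duhamel solution of the radial heat equation of dimension $d=8-2\gamma$ with source $r^\gamma f$. Comparison with the Green potential gives
\[
r^{-\gamma}|U_0|\le Cr^{-\gamma}\int_r^\infty y^{1-d}\min\{y,2\}^{5-\gamma}\,dy\le Cr^{-8/3}.
\]

With respect to $y^{d-1}dy$, the heat kernel at time $\sigma$ is the Bessel kernel
\[
\sigma^{-d/2}e^{-(r^2+y^2)/(4\sigma)}\,\Psi_d(r^2y^2/\sigma^2).
\]
Here $\Psi_d$ is entire and $|\Psi_d^{(j)}(\eta^2)|\le C_je^{\eta/2}$ for $\eta\ge0$. So on $\{\xi\le\frac12\}$, which is separated from the source, $U_0$ is a smooth function of $(r^2,t)$ with uniform bounds on each derivative.

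Let $\Pi$ be the sum of the terms of its Taylor series at $(0,0)$ whose parabolic degree is less than $\gamma+8/5$. Each homogeneous part of the series solves the heat equation. For $\gamma=\frac83,0,-2$, the degrees retained are $\{0,2,4\}$, $\{0\}$ and none, respectively. Thus $k=r^{-\gamma}(U_0-\Pi)$ is a solution with
\[
|k|\le C(\xi/r)^{8/3}\min\{\xi^2,\xi^{4/3}\}.
\]

In general, split $f$ over the sets $\{2^j\le\xi<2^{j+1}\}$, rescale, and add the solutions. Since $\frac43<\frac85<2$,
\[
\sum_{j\in\mathbb Z}2^{8j/5}\min\{(2^{-j}\xi)^2,(2^{-j}\xi)^{4/3}\}\le C\xi^{8/5}.\qedhere
\]
\end{proof}

\begin{proposition}\label{linear}
For small $\delta$, the operator $\partial_t-\Delta_L:\mathcal X\to\mathcal Y$ has a right inverse whose norm is bounded independently of $\delta$. No initial value is prescribed.
\end{proposition}

\begin{proof}
Let $\|f\|_{\mathcal Y}\le1$. For a large fixed $\Lambda$, solve on $S^8$
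\[
(\partial_t-\Delta_L+\Lambda\xi^{-2})k^1=f,\qquad k^1(-\tau_0)=0 .
\]
The damping term absorbs the terms of order $\xi^{-2}$ coming from (\ref{barrier}), $\partial_t\bar g$ and $Ric(\bar g)$. By (\ref{kato}), wherever $k^1\ne0$,
\[
(\partial_t-\Delta)|k^1|\le\Big(\frac{(\partial_t-\Delta)w}w-\frac{c_0}{\rr^2}\Big)|k^1|+\frac w{\ell^2}.
\]
This extends to the two fixed points by continuity. As $\ell^{-2}\le\rr^{-2}+\delta^{-2}$, a fixed multiple of $e^{t/\delta^2}w$ is a supersolution. Hence $|k^1|\le Cw$, and Schauder estimates give $\|k^1\|_{\mathcal X}\le C$.

Put $f^1=\Lambda\xi^{-2}k^1$. Apply Lemma~\ref{cone} to $\zeta f^1$, extended by zero, and call the solution $k^2$. It solves the homogeneous equation for $t<-\tau_0$, which controls its derivatives at $t=-\tau_0$. Schauder estimates then give
\[
|k^2|_2\le C(r/\xi)^{1/3}w\qquad\text{on the support of }\zeta .
\]
So $k=k^1+\zeta k^2$ satisfies $\|k\|_{\mathcal X}\le C$, and
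\[
(\partial_t-\Delta_L)k-f=(\zeta^2-1)f^1+[\partial_t-\Delta_C,\zeta]k^2+(\Delta_C-\Delta_L)(\zeta k^2).
\]

The first two terms are supported in $\{r\le2\rho\}$, where $\rr/\xi\le C\delta^{1/2}$, and in $\{r\ge\frac12\}$, where $\ell=\delta$. Their $\mathcal Y$-norms are therefore at most $C\delta^{1/6}$. For the third term use (\ref{gbar}). Since $\vartheta^4\rr^{-8/3}$ is bounded, its norm is at most
\[
C\sup\,(\vartheta^4\rr^{-8/3})^{1/8}(r/\xi)^{1/3}\le C\delta^{1/6}.
\]
A Neumann series now corrects the linear map $f\mapsto k$ to a right inverse.
\end{proof}

\subsection{The solution and its Ricci curvature}

Since $w$ is bounded and $|e|_2\le C\delta$, for small $k,\hat k\in\mathcal X$ we have
\[
\|N(e+k)-N(e+\hat k)\|_{\mathcal Y}\le C\big(\delta+\|k\|_{\mathcal X}+\|\hat k\|_{\mathcal X}\big)\|k-\hat k\|_{\mathcal X}.
\]
Lemma~\ref{error}, Proposition~\ref{linear} and the contraction principle give a solution of (\ref{fixed}) with
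\[
\|k\|_{\mathcal X}\le C\delta^{1/15}.
\]
The metrics $g=\bar g+e+k$ solve (\ref{deturck}) and are smooth for $t>-\tau_0$. On the bubble, the bound on $k$ is too weak to control $\tau Ric(g)$. There we use the evolution equation of the Ricci tensor.

\begin{proposition}\label{ricci}
For small $\delta$ and $\tau\le3\delta^2$,
\[
\tau\sup_{S^8}|Ric(g)|_g\le\frac{3\tau|u'|}{4u}\sup|h|+C|\log\delta|^5\tau^{1/30}.
\]
The same inequality holds with operator norms on both sides.
\end{proposition}

\begin{proof}
Let $\theta=|\log\delta|^{-1}$ and $\Omega=\{r\le\theta\sqrt\tau\}$. Outside $\Omega$ we have $\xi\le Cr/\theta$, and so
\begin{align*}
\tau|Ric(g)|&\le C\tau\big(1+\vartheta^2\rr^{-8/3}+\delta^{1/15}w\ell^{-2}\big)\\
&\le C\big(\theta^{-5}\tau^{2/3}+\tau\delta^{-29/15}\big)\le C\theta^{-5}\tau^{1/30}.
\end{align*}
In $\Omega$ we have $\ell=\rr$, $\vartheta^2\asymp\tau$, $\rr^2\le2\theta^2\tau$ and $|g-\bar g|_2\le C\tau^{1/20}$. Define there
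\[
S=-\frac{3u'}{4u}h_\rho-\frac12\partial_te=\OO(\tau\rr^{-8/3}),\qquad Z=Ric(g)-S .
\]

\emph{Step 1.} We claim that in $\Omega$
\begin{equation}\label{Sest}
|Ric(\bar g+e)-S|\le C\Theta,\qquad|(\partial_t-\Delta_L)S|\le C\Theta/\tau .
\end{equation}
If $r\le2\rho$, this follows termwise from (\ref{ebound}), since $Ric(\bar g)=0$, $\Delta_Lh_\rho=0$ and $\Theta\asymp\tau^{-1}$.

If $r\ge2\rho$, Lemma~\ref{bubble}(ii) gives $S=-\frac12\partial_tv_0+\OO(\Theta)$. Here $e$ is trace-free and divergence-free on the cone, and $\Delta_Ce=\partial_tv_0$. Hence (\ref{gbar}) and (\ref{ebound}) give
\begin{gather*}
Ric(\bar g+e)=-\tfrac12\partial_tv_0+\OO(\Theta),\\
\Delta_LS=-\tfrac12\Delta_L\partial_te=-\tfrac12\partial_t^2v_0+\OO(\Theta/\tau).
\end{gather*}
This proves (\ref{Sest}). Together with (\ref{Theta}) and the bound on $k$, it gives the rough estimate
\begin{equation}\label{rough}
|Z|\le Cw\rr^{-2}.
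\end{equation}

\emph{Step 2.} Let $\mathcal P=\Delta_{L,g}+\mathcal L_W$, so that $\partial_tRic(g)=\mathcal P\,Ric(g)$. The operator $\mathcal P-\Delta_L$ involves at most two derivatives of $e+k$. Thus
\[
|(\mathcal P-\Delta_L)S|\le C\rr^{-2}(\tau\rr^{-2/3}+w)\,\tau\rr^{-8/3}\le C\tau^{-1}(\Theta+w\rr^{-2}).
\]
It follows that $|(\partial_t-\mathcal P)Z|\le Cw/(\tau\rr^2)$. Apply (\ref{kato}) for the metric $g$. The Ricci terms in $\Delta_{L,g}$ cancel those from the evolution of the norm, and we get
\[
(\partial_t-\Delta_g-W)|Z|_g\le\frac{\KK_g(Z)}{|Z|_g}+\frac{Cw}{\tau\rr^2}.
\]
Comparing the connections and curvatures of $g$ and $\bar g$ gives
\[
\KK_g(Z)\le(1-\varepsilon)\KK_{\bar g}(Z)+C\varepsilon\rr^{-2}|Z|^2,\qquad\varepsilon=C\delta^{1/10}.
\]
Also $|(\Delta_g+W-\Delta)w|\le C\varepsilon\rr^{-2}w$ and $\xi^{-2}\le2\theta^2\rr^{-2}$. For small $\delta$, (\ref{barrier}) therefore implies
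\[
(\partial_t-\Delta_g-W)|Z|_g\le\Big(\frac{(\partial_t-\Delta_g-W)w}w-\frac{c_0}{2\rr^2}\Big)|Z|_g+\frac{Cw}{\tau\rr^2}
\]
wherever $Z\ne0$.

\emph{Step 3.} Put $n=c_0/(8\theta^2)$, so that $n/\tau\le c_0/(4\rr^2)$ in $\Omega$. A large fixed multiple of
\[
w\big(\theta^{-2}\tau^{-1}+\delta^{-3}(\tau/\tau_0)^n\big)
\]
is a supersolution of the last inequality. By (\ref{rough}), it dominates $|Z|_g$ at $\tau=\tau_0$ and on $\{r=\theta\sqrt\tau\}$. By the maximum principle it does so throughout $\Omega$.

If $\tau\le3\delta^2$, then $\delta^{-3}(\tau/\tau_0)^n\le\delta^{-3}(6/7)^n\le1$ for small $\delta$. Hence $\tau|Z|_g\le C\theta^{-2}\tau^{1/20}$. Finally $\tau|\partial_te|\le C\tau^{1/2}$, and the proposition follows from the definition of $S$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Corollary~\ref{growth} with $K$ slightly larger than the relevant $\limsup$.
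\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If either inequality failed, Theorem~\ref{T2} would apply with $\lambda=1$. This contradicts (\ref{doubling}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The soliton generates a singular flow with $T=1$ whose time slices are isometric to $(1-t)g$. Apply Theorem~\ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We combine a multiplicative and an additive distance estimate, as Simon and Topping \cite{ST} do at the initial time. Suppose that $Ric\le\theta(T-t)^{-1}g$ near $T$, with $0<\theta<\frac12$. Then $d_{g(t)}(x,y)\ge a(T-t)^\theta$ for some $a>0$.

By \cite[Lemma 8.3(b)]{Pe}, a bound $Ric\le(m-1)Kg$ implies $\partial_td\ge-2(m-1)(\frac23Kr_0+r_0^{-1})$ for every $r_0>0$. Take $r_0=\sqrt{T-t}$ and integrate. For $t<t'<T$ this gives
\[
d_{g(t')}(x,y)\ge a(T-t)^\theta-C(m)\sqrt{T-t}.
\]
Fix $t$ so close to $T$ that the right side is positive, and let $t'\to T$. This contradicts the hypothesis.
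\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Restrict the solution $g$ of Section 4 to $[-3\delta^2,0)$. Pull it back by the diffeomorphisms generated by $-W$, and translate time. The result is a smooth Ricci flow on $S^8\times[0,T)$ with $T=3\delta^2$.

As $\tau\to0$, the metrics $\rho^{-2}g$, based at the origin, converge in $C^2_{loc}$ to $g_B$. This metric is not flat, because $g_C$ is not. Also $|Rm(g)|\le C\ell^{-2}\le C\rho^{-2}$. This proves (c), and in particular the flow is singular.

The metrics $g$ are equivalent to the round metric, uniformly in $t$ and $\delta$. So all balls of radius at most the diameter have volume ratio bounded below. By (\ref{doubling}), larger balls violate the condition $|Rm|\le r^{-2}$. Hence $\kappa$ can be chosen independently of $\delta$.

Since $\tau|u'|/u\to2$, Proposition~\ref{ricci} and Lemma~\ref{bubble}(ii) give
\[
\limsup_{t\to T}(T-t)P\le\tfrac32\cdot0.26<\tfrac25,\qquad
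\limsup_{t\to T}(T-t)P_{op}\le\tfrac32\cdot0.12<\tfrac15 .
\]
Finally $u'(-3\delta^2)=0$, so $TP(0)\le C|\log\delta|^5\delta^{1/15}$. This is less than $\epsilon$ when $\delta$ is small.
\end{proof}

\end{document}
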